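\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Res}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Op}{\mathrm{Op}}

\title{\sc A short proof of Bouclet's resolvent estimates
on asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Bouclet's high energy resolvent estimates with
weights depending on the angular frequency. It rests on one energy identity,
in which the multiplier is the resolvent of the tangential part of the
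Laplacian. The loss is reduced to a single factor $\log\lambda$, which is
optimal on non trapping manifolds.
\end{abstract}

\section{Introduction, results and notations}

This paper is concerned with the resolvent of the Laplacian on a connected
Riemannian manifold $(\M,g)$ of dimension $n$, possibly with a compact
boundary, which is asymptotically hyperbolic in the sense of \cite{Bo}. Thus,
outside a relatively compact open set $\mathcal K$, the manifold is an end
$[r_0,\infty)\times Y$, where $r_0>0$ and $Y$ is closed, and there
\begin{equation}\label{metric}
 g=dr^2+e^{2r}h(r),\qquad
 \partial_r^j\big(h(r)-h\big)=O(r^{-2})\ \text{ in }C^\infty(Y)
 \ \text{ for all } j\ge0,
\end{equation}
for a fixed metric $h$ on $Y$. We extend $r$ to a smooth positive function on
$\M$ and put $\scal r=(1+r^2)^{1/2}$.

Let $G\ge0$ be the Laplacian, with Dirichlet or Neumann conditions if there is
a boundary. For $s>1/2$ and $\lambda\gg1$, Cardoso and Vodev \cite{CV} proved
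that the boundary values below exist and obey
\begin{equation}\label{CV}
 \|\scal r^{-s}(G-\lambda\pm i0)^{-1}\scal r^{-s}\|\le Ce^{C_G\lambda^{1/2}},
\end{equation}
and Vodev \cite{Vo} obtained the bound $C\lambda^{-1/2}$ on non trapping
manifolds. Bouclet \cite{Bo} showed that, at the cost of a power of
$\log\lambda$, one may replace $\scal r^{-s}$ by a weaker weight, which only
starts to decay when $r$ exceeds the logarithm of the angular frequency. Our
aim is to prove this by a direct integration by parts.

\medskip

We keep the main notations of \cite{Bo}. Let $\theta=d\Vol_{h(r)}/d\Vol_h$, and
let $\Theta>0$ be a smooth function equal to $e^{(n-1)r}\theta$ on the end and
to $1$ near $\partial\M$. The operator $H=\Theta^{1/2}G\Theta^{-1/2}$ is
self-adjoint on $L^2(\M):=L^2(\M,\Theta^{-1}d\Vol_g)$, and we set
$\Res(z)=(H-z)^{-1}$. On the end the measure is $dr\,d\Vol_h$, so we regard
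functions there as functions of $r$ with values in $L^2(Y)=L^2(Y,d\Vol_h)$; a
prime stands for $\partial_r$. The inner products, linear in the first
argument, and the norms are written $(\cdot,\cdot)$, $\|\cdot\|$ on $L^2(\M)$
and $(\cdot,\cdot)_Y$, $|\cdot|_Y$ on $L^2(Y)$. The characteristic function of
the compact set $\M\setminus((R,\infty)\times Y)$ is denoted by $\one_R$.

Fix a smooth function $w>0$ on $\mathbb R$ with $w(x)=1$ for $x\le0$ and
$w(x)=x$ for $x\ge1$. For $s\in\mathbb R$, the weight $W_s$ is the identity on
$L^2(\mathcal K)$ and is given on the end by
\[
 W_s=w^s\big(r-\log\scal{\Delta_h}^{1/2}\big),
\]
where $\Delta_h\ge0$ is the Laplacian of $(Y,h)$. The main result is the
following.

\begin{theo}\label{main}
Let $0<s_0\le1$ and $\varrho(\lambda)\ge c\lambda^{-1/2}$, and suppose that
\begin{equation}\label{hyp}
 \|\scal r^{-s_0}\Res(\lambda\pm i0)\scal r^{-s_0}\|\le C\varrho(\lambda),
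 \qquad\lambda\gg1 .
\end{equation}
Then, for every $s>1/2$, the operators
$W_{-s}\Res(\lambda\pm i\varepsilon)W_{-s}$ converge in norm as
$\varepsilon\downarrow0$, and
\begin{equation}\label{concl}
 \|W_{-s}\Res(\lambda\pm i0)W_{-s}\|\le C_s(\log\lambda)\,\varrho(\lambda),
 \qquad\lambda\gg1 .
\end{equation}
\end{theo}

This contains Theorem 1.1 of \cite{Bo}, where the factor is
$(\log\lambda)^{2s_0+2s}$. Inserting the estimates of \cite{CV,Vo}, which are
used nowhere else, we get

\begin{coro}\label{cor}
For $s>1/2$ and $\lambda\gg1$, the norm in \eqref{concl} is at most
$C_s(\log\lambda)e^{C_G\lambda^{1/2}}$. On a non trapping manifold it is at
most $C_s\lambda^{-1/2}\log\lambda$.
\end{coro}

The last bound is optimal; see the remark at the end of Subsection
\ref{sub:main}.

We also recover the second result of \cite{Bo}, which allows
pseudo-differential weights in \eqref{concl}. Put
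$w_s(r,\eta)=w^s(r-\log\scal\eta)$, and let $\mathcal S(w_s)$ be the class of
smooth symbols $a(r,y,\rho,\eta)$ on $\mathbb R^{2n}$ whose derivatives of
every order $\ge0$ are $O(w_s)$. Identify a coordinate patch of $Y$ with an
open set $\Omega\subset\mathbb R^{n-1}$. Let $\kappa,\tilde\kappa$ be smooth
functions, bounded with all their derivatives, supported in
$(r_0,\infty)\times\Omega'$ for some $\Omega'\Subset\Omega$.

\begin{theo}\label{pseudo}
If $s\ge0$ and $a\in\mathcal S(w_{-s})$, then
$\kappa\Op(a)\tilde\kappa=B_1W_{-s}=W_{-s}B_2$ for some bounded operators
$B_1,B_2$ on $L^2(\M)$.
\end{theo}

Here is the idea of the proof of Theorem \ref{main}. On the end, $H$ is
$-\partial_r^2+L(r)$ plus a bounded potential, where $L(r)$ is a positive
operator on $Y$ with $-L'\ge L$. We insert into the usual energy function the
multiplier
\[
 a_\tau=\tau(\tau+L(r))^{-1},\qquad\tau>0 .
\]
It commutes with $L(r)$, it increases with $r$, and $a_\tau L=\tau(1-a_\tau)$
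decreases with $r$. So it produces no error term, and it controls a solution
in the region $L\approx\tau$. Since $W_{-s}$ is equivalent to a function of
$L$, an integration in $\tau$ gives the weighted estimate. The factor
$\log\lambda$ is just $\int_1^\lambda d\tau/\tau$.

The proof in \cite{Bo}, the only one we know of, uses a quantitative version
of Mourre's theory, an energy dependent conjugate operator and its domain
properties, a pseudo-differential expansion of functions of $\Delta_h$, the
Helffer--Sj\"ostrand formula and complex interpolation. For Theorem
\ref{main} we need only the spectral theorem and elliptic regularity, and no
result of \cite{Bo} is used.

Several ingredients are borrowed. Differentiating an energy function in $r$ is
the method of \cite{CV}; see Datchev \cite{Da} for a short account. The use of
$v'-ikv$ with complex $k$, and of radiation bounds to obtain boundary values,
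is classical \cite{IkSa}, and was developed on manifolds by Kumura \cite{Ku}
and Ito--Skibsted \cite{ItSk}. In these works the weights are scalar
functions. Multipliers depending on $r-\log\scal{\Delta_h}^{1/2}$ are due to
Froese and Hislop \cite{FH}, and passing from truncated to weighted resolvents
is in the spirit of Bruneau and Petkov \cite{BP}. Lemma \ref{interp} is a
special case of the interpolation theory of Hilbert spaces \cite{FL,Do}. What
we add is the choice of $a_\tau$ and the integration in $\tau$.

\medskip

Section \ref{sec:energy} contains the energy inequality and its two
consequences. In Section \ref{sec:appl} we apply it to $H$, and Section
\ref{sec:proofs} completes the proofs of the theorems.

\section{The energy method}\label{sec:energy}

\subsection{The basic inequality}

In this section $L=L(r)$, $r\ge r_1$, is a smooth family of second order
elliptic differential operators on $Y$, self-adjoint and positive definite on
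$L^2(Y)$, such that, as quadratic forms,
\begin{equation}\label{repulsive}
 -L'\ge L .
\end{equation}
Let $\D$ be the space of $v\in H^2_{\rm loc}((r_1,\infty)\times Y)$ that
vanish for $r\le r_1+1$ and for which $v$, $v'$ and $-v''+Lv$ belong to $L^2$.
For $v\in\D$ and $k\in\mathbb C$ we write
\[
 F=-v''+Lv-k^2v,\qquad p=v'-ikv,\qquad\varepsilon=\im k^2 .
\]
Multiplying $v$ by a cutoff $\zeta(r/m)$, $m\to\infty$, and then regularizing,
one approximates $(v,v',F)$ in $L^2$ by the same triples for functions in
$C_c^\infty((r_1,\infty)\times Y)$. In particular
$(F,v)=\|v'\|^2+\|L^{1/2}v\|^2-k^2\|v\|^2$ on $\D$. The imaginary and real
parts of this identity give
\begin{equation}\label{trivial}
 |\varepsilon|\,\|v\|^2\le|(F,v)|,\qquad
 |\varepsilon|\big(\|v'\|^2+\|L^{1/2}v\|^2\big)\le2|k|^2|(F,v)| .
\end{equation}

For $\tau,x>0$, let
\[
 a_\tau(x)=\frac{\tau}{\tau+x},\qquad b_\tau(x)=\frac{\tau x}{(\tau+x)^2}.
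\]
When the argument is omitted, these functions are evaluated at $L(r)$.

\begin{lemm}\label{energy}
For all $v\in\D$, $k\in\mathbb C$ and $\tau>0$,
\begin{equation}\label{basic}
 (b_\tau p,p)+\tau(b_\tau v,v)+2\im k\,\big[(a_\tau p,p)+(a_\tau Lv,v)\big]
 \le2\re(F,a_\tau p).
\end{equation}
\end{lemm}

\begin{proof}
The operators $a_\tau$, $b_\tau$ and $a_\tau L=\tau(1-a_\tau)$ are bounded and
self-adjoint, so we may assume that $v\in C_c^\infty$. By \eqref{repulsive},
\[
 a_\tau'=-\tau(\tau+L)^{-1}L'(\tau+L)^{-1}\ge b_\tau,\qquad
 (a_\tau L)'=-\tau a_\tau' .
\]
Differentiate $E(r)=(a_\tau p,p)_Y-(a_\tau Lv,v)_Y$, using $v'=p+ikv$ and
$p'=-ikp+Lv-F$. The two terms $\pm2\re(a_\tau Lv,p)_Y$ cancel, and there
remains
\[
 E'=(a_\tau'p,p)_Y+\tau(a_\tau'v,v)_Y
 +2\im k\,\big[(a_\tau p,p)_Y+(a_\tau Lv,v)_Y\big]-2\re(F,a_\tau p)_Y .
\]
Since $\int E'\,dr=0$, the lemma follows.
\end{proof}

\subsection{Weighted estimates}

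We now integrate \eqref{basic} in $\tau$. For $s\ge0$, $\lambda\ge3$ and
$x>0$, set
\[
 \omega_s(x)=\Big(1+\log_+\frac1x\Big)^{-s},\qquad
 \gamma(x)=\Big(\frac{\lambda}{\lambda+x}\Big)^{1/2}.
\]
Both functions are bounded by $1$, and $\omega_s$ is nondecreasing.

\begin{prop}\label{morawetz}
Let $s>1/2$, $\re k^2\ge\lambda/2$ and $|k|^2\le2\lambda$. For $v\in\D$, put
\[
 X(r)=\Big(|\omega_s(L)\gamma(L)v'|_Y^2+\lambda|\omega_s(L)v|_Y^2\Big)^{1/2}.
\]
Then
\[
 \int X^2\,dr\le C_s(\log\lambda)\,I,\qquad\text{where}\quad
 I=\int|\omega_s(L)^{-1}F|_Y\,X\,dr .
\]
\end{prop}

\begin{proof}
Take the mean of the inequalities \eqref{basic} for $k$ and $-k$. The terms
containing $\im k$ leave $-4\im k\,\re(a_\tau v',ikv)$. As $\re k^2\ge0$, we
have $|k\im k|\le|\varepsilon|$, so by \eqref{trivial} this is at most
$4|\varepsilon|\,\|v\|\,\|v'\|\le C\lambda^{1/2}|(F,v)|$ in modulus. Hence
\[
 (b_\tau v',v')+\tfrac12(\lambda+\tau)(b_\tau v,v)
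 \le2|(F,a_\tau v')|+C\lambda^{1/2}|(F,v)| .
\]
Next, $\gamma(\tau)a_\tau(x)\le\gamma(x)$. This is clear for $\tau\ge x$, and
for $\tau\le x$ it follows from
$a_\tau(x)\le(\lambda+\tau)/(\lambda+x)\le1$. By the Cauchy--Schwarz
inequality in $L^2(Y)$, we obtain
\begin{equation}\label{eachtau}
 (b_\tau v',v')+\tfrac12(\lambda+\tau)(b_\tau v,v)\le C\gamma(\tau)^{-1}I .
\end{equation}
Integrate this over $(0,\infty)$ against
$d\mu=\omega_s(\tau)^2\gamma(\tau)^2\,d\tau/\tau$. On the right, splitting at
$\tau=1$ and $\tau=\lambda$ gives
\[
 \int\gamma(\tau)^{-1}d\mu\le\frac1{2s-1}+\log\lambda+2 .
\]
On the left, keep only $\tau\in[x,2x]$. There $\omega_s(\tau)\ge\omega_s(x)$
and $\gamma(\tau)^2\ge\gamma(x)^2/2$, while
$\int_x^{2x}b_\tau(x)\,d\tau/\tau=1/6$. Thus, for all $x>0$,
\[
 \int b_\tau(x)\,d\mu\ge\tfrac1{12}\,\omega_s(x)^2\gamma(x)^2,\qquad
 \int(\lambda+\tau)\,b_\tau(x)\,d\mu\ge\tfrac\lambda6\,\omega_s(x)^2 .
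\]
By the spectral theorem, the integral of the left hand side of
\eqref{eachtau} is at least $\frac1{12}\int X^2dr$.
\end{proof}

The second consequence is a radiation bound. It serves only to prove that the
boundary values exist in norm.

\begin{prop}\label{radiation}
If $v\in\D$ and $\im k\ge0$, then
$\|(1+L)^{-1/2}p\|\le C\|\omega_1(L)^{-1}F\|$.
\end{prop}

\begin{proof}
Now \eqref{basic} gives $(b_\tau p,p)\le2\re(F,a_\tau p)$. Integrate over
$(\delta,1)$ against $d\tau/\tau$ and let $\delta\to0$. Since
\[
 \int_0^1b_\tau(x)\frac{d\tau}\tau=\frac1{1+x},\qquad
 \int_0^1a_\tau(x)\frac{d\tau}\tau=\log\Big(1+\frac1x\Big)
 \le\frac{C}{\omega_1(x)(1+x)^{1/2}},
\]
we find $\|(1+L)^{-1/2}p\|^2\le C\|\omega_1(L)^{-1}F\|\,\|(1+L)^{-1/2}p\|$.
\end{proof}

\section{Applications to asymptotically hyperbolic manifolds}\label{sec:appl}

\subsection{The tangential operator and the weights}

On the end, $G=-\Theta^{-1}\partial_r\Theta\partial_r+e^{-2r}\Delta_{h(r)}$.
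Therefore
\[
 H=-\partial_r^2+L+\frac{(n-1)^2}4+q,\qquad
 L=e^{-2r}P,\qquad P=1+\theta^{1/2}\Delta_{h(r)}\theta^{-1/2},
\]
where $q=\Theta^{-1/2}(\Theta^{1/2})''-(n-1)^2/4-e^{-2r}$ is a real function,
and $q=O(r^{-2})$ by \eqref{metric}. The operator $P(r)$ is self-adjoint on
$L^2(Y)$, with quadratic form
\[
 (P\varphi,\varphi)_Y=|\varphi|_Y^2
 +\int_Y\big|d\varphi-\tfrac12\varphi\,d\log\theta\big|^2_{h(r)}\,d\Vol_h .
\]
By \eqref{metric} again, the forms of $P-(1+\Delta_h)$ and of $P'$ are bounded
in modulus by $Cr^{-2}$ times that of $1+\Delta_h$. Since
$-L'=2L-e^{-2r}P'$, we may fix $r_1\ge r_0+1$ such that, for $r\ge r_1$,
condition \eqref{repulsive} holds and
\begin{equation}\label{compare}
 \tfrac12L_0\le L\le2L_0,\qquad L_0:=e^{-2r}(1+\Delta_h).
\end{equation}

Because $w(x)$ is comparable to $1+x_+$, the commuting operators $W_{-s}$ and
$\omega_s(L_0)$ are comparable, uniformly in $r$, for each $s\ge0$. To pass
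from $L_0$ to $L$ we use the following lemma.

\begin{lemm}\label{interp}
Let $A$ and $B$ be positive definite self-adjoint operators on two Hilbert
spaces. Let $J$ be an operator from the first space to the second such that
$|J\varphi|\le M|\varphi|$ for all $\varphi$, and
$|B^{1/2}J\varphi|\le M|A^{1/2}\varphi|$ for $\varphi\in D(A^{1/2})$. Then,
for $s>0$,
\[
 |\omega_s(B)J\varphi|\le C_sM\,|\omega_s(A)\varphi| .
\]
\end{lemm}

\begin{proof}
Completing the square shows that
\[
 \big(A(A+\tau)^{-1}\varphi,\varphi\big)
 =\min_{\psi\in D(A^{1/2})}\big(|\varphi-\psi|^2+\tau^{-1}|A^{1/2}\psi|^2\big).
\]
The same holds for $B$, and so
$(B(B+\tau)^{-1}J\varphi,J\varphi)\le M^2(A(A+\tau)^{-1}\varphi,\varphi)$.
Integrate against the probability measure $d(\omega_s^2)(\tau)$ on $(0,1)$. It
remains to see that
\[
 \Phi(x)=\int_0^1\frac{x}{x+\tau}\,d(\omega_s^2)(\tau)
\]
is comparable to $\omega_s(x)^2$. The range $\tau\le x$ gives
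$\Phi(x)\ge\omega_s(x)^2/2$. For $x\ge1$ we have $\Phi(x)\le1=\omega_s(x)^2$.
For $x\le1$, splitting at $\tau=\sqrt x$ gives
$\Phi(x)\le\omega_s(\sqrt x)^2+\sqrt x\le C_s\omega_s(x)^2$.
\end{proof}

By \eqref{compare}, the lemma applies to $J=1$ and the pair $L,L_0$ in either
order. Hence, uniformly for $r\ge r_1$,
\begin{equation}\label{weights}
 C^{-1}|W_{-s}\varphi|_Y\le|\omega_s(L)\varphi|_Y\le C|W_{-s}\varphi|_Y,
 \qquad|\omega_s(L)^{-1}\varphi|_Y\le C|W_s\varphi|_Y,
\end{equation}
the last inequality being dual to the first one. We also note that
$C^{-1}\le W_s\le Cr^s$ for $r\ge r_1$ and $s\ge0$.

\subsection{Reduction to a compact set}\label{sub:cut}

From now on
\[
 \lambda\ge n^2+2,\qquad z=\lambda+i\varepsilon,\qquad0<|\varepsilon|\le1,
 \qquad k^2=z-(n-1)^2/4,
\]
so that $k$ is as in Proposition \ref{morawetz}. Let $1/2<s\le1$,
$f\in D(W_s)$ and $u=\Res(z)f$. Given $R\ge r_1$, let $\chi(r)$ be a smooth
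cutoff on the end, with values in $[0,1]$, equal to $0$ for $r\le R+1$ and to
$1$ for $r\ge R+2$. Constants written $C_R$ may depend on $R$. No constant
depends on $f$ or $\varepsilon$, nor on $\lambda$ unless we say so.

We have $u\in H^2_{\rm loc}$ by elliptic regularity. Also $u'\in L^2$ on the
end, because $\Theta^{-1/2}u\in D(G)$ has a finite Dirichlet integral and
$\Theta'/\Theta$ is bounded. Thus $v=\chi u$ belongs to $\D$, with
\[
 F=\chi f-qv-2\chi'u'-\chi''u .
\]
Let $Z(r)=|u'|_Y+\lambda^{1/2}|u|_Y$ on $[R+1,R+2]$ and $Z=0$ elsewhere. Since
$q=O(r^{-2})$ and $W_s\le Cr^s$, \eqref{weights} yields
\begin{equation}\label{source}
 |\omega_s(L)^{-1}F|_Y\le C|\chi W_sf|_Y+CR^{2s-2}|\omega_s(L)v|_Y+C_RZ .
\end{equation}
To estimate $Z$, choose $0\le\eta\in C_c^\infty(R,R+3)$ equal to $1$ on
$[R+1,R+2]$. Taking the real part of $((H-z)u,\eta u)=(f,\eta u)$ and using
$L\ge0$, we get
\[
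 (\eta u',u')\le\re(f,\eta u)+C\lambda\|\one_{R+3}u\|^2,
\]
and consequently
\begin{equation}\label{local}
 \|Z\|_{L^2(dr)}\le C\big(N+\lambda^{1/2}U\big),\qquad
 N:=\|(1-\one_R)W_sf\|,\quad U:=\|\one_{R+3}u\| .
\end{equation}

\begin{prop}\label{exterior}
Let $1/2<s<1$. For every $R$ large enough, depending on $s$,
\[
 \|W_{-s}u\|\le C_R\Big(\lambda^{-1/2}(\log\lambda)\,\|(1-\one_R)W_sf\|
 +(\log\lambda)^{1/2}\|\one_{R+3}u\|\Big).
\]
\end{prop}

\begin{proof}
We insert \eqref{source} into Proposition \ref{morawetz}. We have
$|\omega_s(L)v|_Y\le\lambda^{-1/2}X$ everywhere and $X\le CZ$ on
$[R+1,R+2]$. With norms taken in $L^2(dr)$, this gives
\[
 \|X\|^2\le C(\log\lambda)\Big(N\|X\|+R^{2s-2}\lambda^{-1/2}\|X\|^2
 +C_R\|Z\|^2\Big).
\]
Here $\|X\|<\infty$ and $\log\lambda\le\lambda^{1/2}$, so for large $R$ the
middle term is absorbed by the left hand side. By \eqref{local},
\[
 \|X\|\le C_R\big((\log\lambda)N+(\lambda\log\lambda)^{1/2}U\big).
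\]
Finally $\|W_{-s}u\|\le C\lambda^{-1/2}\|X\|+CU$ by \eqref{weights}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{main}}\label{sub:main}

\noindent{\it The estimate off the real axis.} Let $1/2<s<1$ and fix $R$
large. Proposition \ref{exterior}, with $R+3$ in place of $R$ and with
$f=\one_{R+3}f$, shows that
\[
 \|W_{-s}\Res(z)\one_{R+3}\|
 \le C(\log\lambda)^{1/2}\|\one_{R+6}\Res(z)\one_{R+6}\| .
\]
Replacing $z$ by $\bar z$ and taking adjoints, we get the same bound for
$\one_{R+3}\Res(z)W_{-s}$. A second use of the proposition, with $R$ itself
and with $W_{-s}f$ in place of $f$, then gives
\begin{equation}\label{offaxis}
 \|W_{-s}\Res(z)W_{-s}\|
 \le C_s(\log\lambda)\Big(\lambda^{-1/2}+\|\one_{R+6}\Res(z)\one_{R+6}\|\Big).
\end{equation}
This extends to $s\ge1$, since $W_{-s}$ is then the product of $W_{-3/4}$ and
a bounded operator commuting with it. As $\one_{R+6}\scal r^{s_0}$ is bounded
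and $\lambda^{-1/2}\le\varrho(\lambda)/c$, the estimate \eqref{concl} follows
from \eqref{hyp} and \eqref{offaxis} by letting $\varepsilon\to0$, once norm
convergence is known. (Norm convergence with the weight $W_{-s}$ implies it
for the truncated resolvent.)

\medskip

\noindent{\it The boundary values.} Fix $\lambda$ and let the constants depend
on it. The existence of the limits in \eqref{hyp}, even in the weak sense,
implies that the right hand side of \eqref{offaxis} is bounded for
$0<|\varepsilon|\le1$. So $W_{-s}\Res(z)W_{-s}$ is bounded uniformly in
$\varepsilon$, for each $s>1/2$.

We first treat $s=1$. For unit vectors $f,\tilde f$, let
\[
 u=\Res(z)W_{-1}f,\qquad\tilde u=\Res(\bar z)W_{-1}\tilde f,\qquad
 v=\chi u,\qquad\tilde v=\chi\tilde u .
\]
Choose the root $k$ with $\im k>0$ for $v$, and the root $-\bar k$ for
$\tilde v$. Thus $p=v'-ikv$ and $\tilde p=\tilde v'+i\bar k\tilde v$. We know
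that $\|W_{-1}u\|\le C$. Hence \eqref{weights}, \eqref{source} and
\eqref{local} give $\|\omega_1(L)^{-1}F\|\le C$ and $|(F,v)|\le C$. By
Proposition \ref{radiation} and \eqref{trivial},
\[
 \|(1+L)^{-1/2}p\|\le C,\qquad\|(1+L)^{1/2}v\|\le C|\varepsilon|^{-1/2},
\]
and likewise for $\tilde p$ and $\tilde v$. Since
$(v',\tilde v)+(v,\tilde v')=0$,
\[
 -2ik\,(v,\tilde v)=(p,\tilde v)+(v,\tilde p)=O(|\varepsilon|^{-1/2}).
\]
Moreover $(u,\tilde u)-(v,\tilde v)=O(1)$, because $1-\chi^2$ has compact
support. As $(u,\tilde u)=(W_{-1}\Res(z)^2W_{-1}f,\tilde f)$, we have proved
\[
 \Big\|\frac{d}{d\varepsilon}W_{-1}\Res(\lambda+i\varepsilon)W_{-1}\Big\|
 \le C|\varepsilon|^{-1/2}.
\]
This is integrable at $0$, so the norm limits exist for $s=1$, and hence for
$s\ge1$.

If $1/2<s<1$, pick $t\in(1/2,s)$ and let $\Pi$ be the spectral projection of
$W_{-1}$ on $[\delta,\infty)$, with $\delta>0$. Then $\Pi W_{-s}$ is a bounded
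multiple of $W_{-1}$, so $\Pi W_{-s}\Res(z)W_{-s}\Pi$ converges in norm. On
the other hand, $(1-\Pi)W_{-s}$ is $W_{-t}$ times a commuting operator of norm
at most $\delta^{s-t}$. Removing the two projections therefore costs
$O(\delta^{s-t})$, uniformly in $\varepsilon$. Letting $\delta\to0$ completes
the proof. \hfill$\Box$

\medskip

\noindent{\bf Remark.} If $n\ge2$ and $1/2<s\le2$, the norm in \eqref{concl}
is at least $c\lambda^{-1/2}\log\lambda$ for $\lambda\gg1$. Indeed, let
$\Delta_h\psi=\mu\psi$ with $\psi\ne0$, and set
$r_\mu=\log\scal\mu^{1/2}$ and $T=\frac18\log\lambda$. Take $\mu$ so large
that $r_\mu>r_1+T$, fix $0\ne\zeta\in C_c^\infty(0,1)$, and let
\[
 v=e^{ikr}\zeta\big((r_\mu-r)/T\big)\psi,\qquad k^2=\lambda-(n-1)^2/4 .
\]
Write $(H-\lambda)v=(-v''-k^2v+L_0v)+(L-L_0+q)v$. The weights act as the
identity on $v$ and on the first bracket. We also have
$|L_0v|_Y\le C\lambda^{1/4}|v|_Y$, and the last term has norm at most
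$Cr^{-2}|(1+L_0)v|_Y$ in $L^2(Y)$. Thus
\[
 \|W_s(H-\lambda)v\|\le C\big(\lambda^{1/2}/T+\lambda^{1/4}\big)\|v\| .
\]
The claim follows, since
$v=W_{-s}\Res(\lambda\pm i0)W_{-s}\big(W_s(H-\lambda)v\big)$.

\subsection{Proof of Theorem \ref{pseudo}}

We use the following facts on $\mathbb R^n$ \cite[Sections 18.5--18.6]{Ho}.
Call a weight $m>0$ temperate if
$m(\xi)\le Cm(\xi')(1+|\xi-\xi'|)^C$ for all $\xi,\xi'\in\mathbb R^{2n}$. For
temperate weights $m_1,m_2$, the product of operators with symbols in
$\mathcal S(m_1)$ and $\mathcal S(m_2)$ has its symbol in
$\mathcal S(m_1m_2)$. The class $\mathcal S(m_1)$ is stable under adjoints,
and symbols in $\mathcal S(1)$ define bounded operators on $L^2$. The case
$s=0$ of the theorem is the last of these facts, so let $s>0$.

The function $w_1$ is bounded below, and its derivatives of positive order are
bounded. Hence $w_{\pm s}$ is temperate and $w_s\in\mathcal S(w_s)$. It
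follows that $\Op(a)w_s(r,D_y)$ is bounded. Since $w_{-s}(r,D_y)$ is the exact
inverse of $w_s(r,D_y)$, the operator $Q=\kappa\Op(a)\tilde\kappa$ satisfies
\[
 \|Qu\|\le C\|w_{-s}(r,D_y)\tilde\kappa u\|_{L^2(\mathbb R^n)},\qquad
 u\in C_c^\infty(\M).
\]
For each $r$, apply Lemma \ref{interp} with $A=L_0$,
$B=e^{-2r}\scal{D_y}^2$ and $J=\tilde\kappa(r,\cdot)$. Its assumptions hold
uniformly in $r$, because $J$ is bounded from $L^2(Y)$ to
$L^2(\mathbb R^{n-1})$ and from $H^1(Y)$ to $H^1(\mathbb R^{n-1})$. As
$\omega_s(e^{-2r}\scal\eta^2)$ is comparable to $w_{-s}(r,\eta)$, we obtain
$\|Qu\|\le C\|W_{-s}u\|$, which extends by density to all $u\in L^2(\M)$.
Thus $QW_s$ extends to a bounded operator $B_1$, and $Q=B_1W_{-s}$.

The adjoint $Q^*$ has the same form as $Q$, once the smooth density of
$d\Vol_h$ in the chart is absorbed into the cutoffs. So $Q^*=B_2^*W_{-s}$ for
some bounded $B_2$, that is, $Q=W_{-s}B_2$. \hfill$\Box$

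\begin{thebibliography}{99}

\bibitem{Bo} {\sc J.-M. Bouclet}, {\it Resolvent estimates for the Laplacian
on asymptotically hyperbolic manifolds}, Ann. Henri Poincar\'e 7, 527--561
(2006); arXiv:math/0509622.

\bibitem{BP} {\sc V. Bruneau, V. Petkov}, {\it Semiclassical resolvent
estimates for trapping perturbations}, Commun. Math. Phys. 213, 413--432
(2000).

\bibitem{CV} {\sc F. Cardoso, G. Vodev}, {\it Uniform estimates of the
resolvent of the Laplace--Beltrami operator on infinite volume Riemannian
manifolds. II}, Ann. Henri Poincar\'e 3, 673--691 (2002).

\bibitem{Da} {\sc K. Datchev}, {\it Quantitative limiting absorption principle
in the semiclassical limit}, Geom. Funct. Anal. 24, 740--747 (2014);
arXiv:1309.1112.

\bibitem{Do} {\sc W. F. Donoghue}, {\it The interpolation of quadratic norms},
Acta Math. 118, 251--270 (1967).

\bibitem{FL} {\sc C. Foia\c{s}, J.-L. Lions}, {\it Sur certains th\'eor\`emes
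d'interpolation}, Acta Sci. Math. (Szeged) 22, 269--282 (1961).

\bibitem{FH} {\sc R. G. Froese, P. D. Hislop}, {\it Spectral analysis of
second-order elliptic operators on noncompact manifolds}, Duke Math. J. 58,
103--129 (1989).

\bibitem{Ho} {\sc L. H\"ormander}, {\it The analysis of linear partial
differential operators III}, Springer-Verlag (1985).

\bibitem{IkSa} {\sc T. Ikebe, Y. Sait\=o}, {\it Limiting absorption method and
absolute continuity for the Schr\"odinger operator}, J. Math. Kyoto Univ. 12,
513--542 (1972).

\bibitem{ItSk} {\sc K. Ito, E. Skibsted}, {\it Radiation condition bounds on
manifolds with ends}, J. Funct. Anal. 278 (2020); arXiv:1602.07488.

\bibitem{Ku} {\sc H. Kumura}, {\it Limiting absorption principle on manifolds
having ends with various measure growth rate limits}, arXiv:math/0606125.

\bibitem{Vo} {\sc G. Vodev}, {\it Local energy decay of solutions to the wave
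equation for nontrapping metrics}, Ark. Mat. 42, 379--397 (2004).

\end{thebibliography}
\end{document}
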